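\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Tunneling between vertices of convex polytopes for Robin Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Laplacian with a large attractive Robin parameter $\beta$ in a convex polytope whose deepest wells are vertices exchanged by symmetries. For every such polyhedron in three dimensions, the splitting of the lowest eigenvalues is shown to be asymptotic to $C\beta^p(\log\beta)^qe^{-S\beta}$, with no assumption on the position of the vertices or on the tunneling paths. The rate $S$ is identified in every dimension, and the full formula holds whenever the transversal cones of the faces of positive dimension have isolated ground states.
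\end{abstract}

\section{Introduction}

For a convex open set $\Omega\subset\RR^d$, $d\ge2$, and $\beta>0$, let $H(\Omega,\beta)$ be the Robin Laplacian, that is, the self-adjoint operator in $L^2(\Omega;\RR)$ given by the form
\[
\int_\Omega|\nabla u|^2dx-\beta\int_{\partial\Omega}u^2ds,\qquad u\in H^1(\Omega).
\]
If $\Omega$ is bounded, we denote its eigenvalues by $E_1(\beta)<E_2(\beta)\le\dots$. The limit $\beta\to+\infty$ arises in reaction-diffusion models and in surface superconductivity~\cite{LOS,GS}. In a corner domain, $\beta^{-2}E_1(\beta)$ tends to the smallest ground state energy of the tangent cones~\cite{LP,BP}, so the corners act as potential wells. When several of them are equally deep, the lowest eigenvalues are separated only by tunneling.

Helffer and Pankrashkin~\cite{HP} computed this splitting for two equal planar corners joined by a straight side, and they asked whether a result of this kind holds for more general domains and more general relative positions of the corners. The analogous problem for two curvature maxima of a smooth planar domain was solved in~\cite{HKR}. For general polygons, the corner-induced eigenvalues were found in~\cite{Kh} up to errors $O(e^{-c\beta})$, which do not resolve the splitting, and the next eigenvalues were studied in~\cite{KOP,P}. In higher dimensions there are exponentially small upper bounds for the gap of thin double cones~\cite{Ki}. For polyhedra we are not aware of any result giving even the exponential rate, apart from explicitly solvable cases.

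We answer the question of~\cite{HP} for convex polyhedra. Two difficulties appear which are absent there. The ground state of a polyhedral cone is in general not explicit. Moreover, the tunneling paths may run along edges, across facets and through the interior, may be scattered at other vertices, and may form continuous families.

We now state the results. Let $\Omega\subset\RR^d$ be a bounded open convex polytope. By a \emph{face} we mean a non-empty closed face of $\bO$ of any dimension, $\bO$ included. The facets, i.e. the faces of dimension $d-1$, are denoted by $f$, their inner unit normals by $\nu_f$, and $I(F)$ is the set of facets containing a face $F$. Put
\begin{gather*}
T_F:=\{x:\nu_f\cdot x>0\text{ for all }f\in I(F)\},\qquad e_F:=\inf\spec H(T_F,1),\\
e_*:=\min_Fe_F,\qquad \kappa_F:=\sqrt{e_F-e_*}.
\end{gather*}
The faces with $e_F=e_*$ are called \emph{wells}. Throughout the paper we assume that \emph{the wells are vertices and that their number is $N\ge2$}. For $x,y\in\bO$ define
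\[
\kappa(x):=\min_{F\ni x}\kappa_F,\qquad S(x,y):=\inf_\gamma\int\kappa(\gamma(t))\,|\gamma'(t)|\,dt,
\]
where $\gamma$ runs over the Lipschitz paths from $x$ to $y$ in $\bO$. For $2\le k\le N$, let $S_k$ be the smallest $s$ such that the graph on the wells whose edges are the pairs with $S(a,b)\le s$ has fewer than $k$ components. For two wells $a,b$ one simply has $S_2=S(a,b)$.

A face $F$ is called \emph{binding} if $e_F<e_{F'}$ for all faces $F'\supsetneq F$. We will use the condition
\begin{equation}\tag{B}\label{B}
\text{every face of positive dimension is binding.}
\end{equation}
One has $e_{\bO}=0$, $e_f=-1$, and $e_F=-1/\sin^2(\theta/2)$ for a face of codimension two with dihedral angle $\theta$, see~\cite{LP}. Hence \emph{\eqref{B} always holds for $d\le3$}. Our main result reads as follows.

\begin{theorem}\label{thm1}
Assume that the isometry group of $\Omega$ acts transitively on the wells, and let $2\le k\le N$.
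\begin{itemize}
\item[(i)] In every dimension, $\beta^{-1}\log\big(E_k(\beta)-E_1(\beta)\big)\to-S_k$ as $\beta\to+\infty$.
\item[(ii)] If $d\le3$, or more generally if \eqref{B} holds, then there are $C_k>0$, $p_k\in\mathbb{Q}$ and an integer $q_k\ge0$ such that
\[
E_k(\beta)-E_1(\beta)\sim C_k\,\beta^{p_k}(\log\beta)^{q_k}e^{-S_k\beta},\qquad\beta\to+\infty.
\]
\end{itemize}
\end{theorem}

In the semiclassical double well problem, the leading term of the splitting is classically obtained by assuming that the minimal geodesics are non-degenerate~\cite{HS}. No such assumption is made here. The exponents $p_k,q_k$ are read off from the weighted volumes~\eqref{vol} of sets of almost minimal broken lines.

Symmetry is only needed to know how the ground state is shared between the wells. For a well $a$, let $U_a>0$ be the normalized ground state of $H(T_a,1)$. Let $u_\beta>0$ be a ground state of $H(\Omega,\beta)$, and put $c_a:=u_\beta(a)/U_a(0)$.

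\begin{theorem}\label{thm2}
Assume \eqref{B}, but no symmetry. For each pair of distinct wells there is a function
\[
\tau_{ab}(\beta)=C_{ab}\,\beta^{p_{ab}}(\log\beta)^{q_{ab}}e^{-S(a,b)\beta},\qquad C_{ab}>0,\quad p_{ab}\in\mathbb{Q},\quad q_{ab}\in\{0,1,\dots\},
\]
such that, for $2\le k\le N$, the difference $E_k(\beta)-E_1(\beta)$ is asymptotic to the $k$th eigenvalue of the form $\sum_{\{a,b\}}c_ac_b\tau_{ab}(t_a-t_b)^2$ on $\RR^N$ relative to the form $\sum_ac_a^2t_a^2$. For two wells this gives $E_2-E_1\sim(c_a/c_b+c_b/c_a)\,\tau_{ab}$.
\end{theorem}

The following examples show that the power of $\beta$, which equals $2$ in~\cite{HP}, depends on the geometry. It takes the values $2$, $4$ and $3/2$ on three octahedra.

\begin{prop}\label{examples}
\textup{(a)} Let $\Omega$ be a regular polytope with inradius $r$ and with $n$ edges at each vertex. Let $R_j$ be the circumradius of its $j$-dimensional faces, and let $0=\gamma_1<\gamma_2\le\dots\le\gamma_N$ be the eigenvalues of the combinatorial Laplacian of its edge graph. Then, for $2\le k\le N$,
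\[
E_k-E_1\sim\gamma_k\,\frac{4R_1^2}{nr^2}\prod_{j=2}^d\frac{R_j^2}{R_j^2-R_1^2}\;\beta^2e^{-2R_1^2\beta/r}.
\]
\textup{(b)} If $\Omega=\{|x_3|+2\max(|x_1|,|x_2|)<1\}$, then $E_2-E_1\sim C\beta^4e^{-2\sqrt5\,\beta}$ for some $C>0$.

\noindent\textup{(c)} If $\Omega=\{|x_3|+\max(|x_1|,6|x_2|)<1\}$, then $E_2-E_1\sim C\beta^{3/2}e^{-S_2\beta}$ for some $C>0$.
\end{prop}

The distance $S$ is the analogue of Agmon's metric for many-body operators~\cite{Ag}, whose optimality is due to Carmona and Simon~\cite{CS}, and Theorem~\ref{thm1}(i) is the counterpart of the double well results of~\cite{HS,Si}. The reduction to an interaction matrix follows the philosophy of~\cite{HS}. We carry it out with the Birman--Schwinger principle, used for distant wells in~\cite{KS}. The main work is the evaluation of the matrix. We switch off the faces one at a time, in the order of their energies, by adding positive potentials. This writes the interaction as a \emph{finite} sum of \emph{positive} integrals over broken lines. We then show that the integrands have limits along all sequences of almost minimal broken lines, and conclude by a theorem of Comte, Lion and Rolin~\cite{CLR}, which replaces the Laplace method.

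Section~\ref{prel} collects the tools. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{main}, Section~\ref{concl} contains some comments, and the examples are computed in Appendix~\ref{app}.

\section{Preliminaries}\label{prel}

We set $\Omega_L:=L\Omega$ and $H_L:=H(\Omega_L,1)$. The form of $H_L$ is denoted by $h$ and its eigenvalues by $\lambda_k(L)$, so that
\begin{equation}\label{scale}
E_k(\beta)=\beta^2\lambda_k(\beta).
\end{equation}
Let $\delta_f$ be the affine function with gradient $\nu_f$ which vanishes on $Lf$. Then $\Omega_L=\{\delta_f>0\text{ for all }f\}$.

\subsection{Integrals of semialgebraic functions}

\begin{prop}\label{clr}
Let $g\ge0$ be a semialgebraic function on a semialgebraic set $Y\subset(0,\infty)\times\RR^n$, and assume that $J(L):=\int_{\{x:(L,x)\in Y\}}g(L,x)\,dx$ is finite for all $L$. Then either $J(L)=0$ for large $L$, or $J(L)\sim cL^p(\log L)^q$ as $L\to+\infty$, with $c>0$, $p\in\mathbb{Q}$ and an integer $q\ge0$.
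\end{prop}

Indeed, $J(L)$ is the volume of the region under the graph of $g(L,\cdot)$. By the main theorem of~\cite{CLR}, such a volume is a polynomial in finitely many globally subanalytic functions of $L$ and their logarithms. These functions have convergent Puiseux expansions at infinity~\cite{vdD}. So for large $L$ the function $J$ is a polynomial in $\log L$ whose coefficients are convergent Puiseux series.

\subsection{Green functions in convex polyhedra}\label{ss-green}

Consider the domains $D=\{x:\nu_f\cdot x+t_f>0\text{ for all }f\}$, $t_f\in\RR\cup\{+\infty\}$, which are translates of $\Omega_L$ with $L\ge1$, or limits of such translates in the sense that all $t_f$ converge. This class contains the cones $T_F$. Every point of such a domain is within distance $1$ of an inscribed ball of a fixed radius. By convexity, the domains are therefore uniformly Lipschitz.

Let $A=H(D,1)+V$ with $V$ bounded. By a \emph{solution} we mean a local weak solution of $Au=0$, the boundary condition included. In a chart where $D$ is given by $x_d>g(x')$, one has
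\[
\int_{\partial D}uv\,ds=-\int_D\sqrt{1+|\nabla g|^2}\,\partial_d(uv)\,dx
\]
for $v$ supported in the chart. After flattening and reflection, as in~\cite{Ni}, one obtains a uniformly elliptic equation in divergence form with bounded coefficients. Hence the Caccioppoli inequality, the local $L^\infty$ and H\"older bounds, the Harnack inequality and the weak Harnack inequality for supersolutions~\cite[Chapter~8]{GT} hold up to the boundary. Their constants depend only on $\Omega$ and $\|V\|_\infty$.

We use two consequences without further mention. First, pointwise bounds for solutions imply the same bounds for the $L^2$ norms of their gradients over unit balls. Second, let $D_n\to D$, and let $V_n\to V$ boundedly and almost everywhere. Then a locally bounded sequence of solutions has a subsequence which converges to a solution, locally uniformly up to the boundary. The gradients, extended by zero, converge in $L^1_{\rm loc}$.

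\begin{lemma}\label{green}
Let $A\ge\kappa^2$ and $0<\kappa'<\kappa$. Then $G=A^{-1}$ has a symmetric kernel, continuous off the diagonal, and
\begin{equation}\label{gbound}
e^{-C(1+|x-y|)}\le G(x,y)\le C\big(1+|x-y|^{1-d}\big)e^{-\kappa'|x-y|},
\end{equation}
with $C$ depending only on $\Omega,\|V\|_\infty,\kappa,\kappa'$. If $(D_n,V_n)\to(D,V)$ as above and $A_n\ge\kappa^2$, then $A\ge\kappa^2$ and $G_n\to G$ locally uniformly off the diagonal.
\end{lemma}

\begin{proof}
For bounded $\Phi$ with $|\nabla\Phi|\le\kappa'$, Agmon's identity gives $\|e^\Phi Ge^{-\Phi}\|\le(\kappa^2-\kappa'^2)^{-1}$. The local $L^\infty$ bound in each variable yields the upper bound for $|x-y|\ge1$. For $|x-y|\le1$ we apply it on balls of radius $|x-y|/4$, and use that $G$ maps $L^{s/(s-1)}$ to $L^s$, $s=2d/(d-1)$, by the Sobolev inequality.

The operator $G$ preserves positivity, as the form of $A$ is unchanged by $u\mapsto|u|$. For a fixed bump function $\varphi\ge0$ placed near $y$, one has $\langle\varphi,G\varphi\rangle\ge\|\varphi\|^4/\langle\varphi,A\varphi\rangle\ge c$. By the weak Harnack inequality, $G\varphi\ge c$ near $y$. So $\langle G\psi,\varphi\rangle\ge c\int\psi$ for all $\psi\ge0$ supported near $y$. The lower bound follows by applying the same inequality to $G\psi$ along a chain of balls.

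Finally, the bound $A_n\ge\kappa^2$ passes to the limit on $C_c^\infty(\RR^d)$. For $\varphi\in C_c^\infty(D)$, the functions $G_n\varphi$ are bounded in $H^1$ and equicontinuous. Any limit $v$ of these solves $Av=\varphi$, hence $v=G\varphi$. Since the kernels are equicontinuous off the diagonal, they converge.
\end{proof}

For a smooth bounded function $\chi$ with bounded gradient, put
\[
[u,v]_\chi:=\int_D\nabla\chi\cdot(u\nabla v-v\nabla u)\,dx.
\]
If $u$ is an $H^1$ solution near $\supp\chi$, then $A(\chi u)=[u,\cdot\,]_\chi$ as functionals on $H^1(D)$. Therefore
\begin{equation}\label{repr}
u(m)=[u,G(\cdot,m)]_\chi\quad\text{if }\chi=1\text{ near }m.
\end{equation}

\subsection{Robin Laplacians in tangent cones}

Let $\vec F$ be the linear space parallel to a face $F$. We have $T_F=\vec F\oplus\Sigma_F$, where $\Sigma_F\subset\vec F^\perp$ is the transversal cone, and we write $z=z_\parallel+z_\perp$ accordingly. Thus $e_F=\inf\spec H(\Sigma_F,1)$. For $F\ne\bO$, the bottom of the essential spectrum of $H(\Sigma_F,1)$ is $\min_{F'\supsetneq F}e_{F'}$, by~\cite{BP}. In particular,
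\begin{equation}\label{mono}
e_F\le e_{F'}\quad\text{for }F\subset F'.
\end{equation}
If $F$ is binding, then $e_F$ is an isolated simple eigenvalue. Its normalized eigenfunction $U_F$ is bounded, and it is continuous and strictly positive on $\overline{\Sigma_F}$. This applies to all wells. For $F=\bO$ the cone $\Sigma_F$ is a point, and we set $U_F=1$.

\begin{lemma}\label{cone}
Let $F$ be binding and $s=\dim F\ge1$. There is $C_F>0$ such that the kernel of $\Gamma:=(H(T_F,1)-e_*)^{-1}$ satisfies
\[
\Gamma(z,z')=C_F\,t^{-(s-1)/2}e^{-\kappa_Ft}\big(U_F(z_\perp)U_F(z'_\perp)+o(1)\big)
\]
as $t:=|z_\parallel-z'_\parallel|\to\infty$, uniformly in $z_\perp,z'_\perp$.
\end{lemma}

\begin{proof}
On $L^2(\vec F)\otimes U_F$ the operator $\Gamma$ acts as $(-\Delta+\kappa_F^2)^{-1}$ in $\RR^s$, which gives the main term. On the orthogonal complement one has $\Gamma^{-1}\ge\tilde\kappa^2$ with $\tilde\kappa>\kappa_F$. Weights depending only on $z_\parallel$ preserve this complement. As in Lemma~\ref{green}, the remaining part of the kernel is therefore $O(e^{-\kappa't})$ for any $\kappa'<\tilde\kappa$.
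\end{proof}

\subsection{Localization near the faces}

For a set $I$ of facets, let $F(I)$ be their intersection, with $F(\emptyset)=\bO$. There is $C_0\ge1$, depending only on $\Omega$, such that for $x\in\overline{\Omega_L}$
\begin{equation}\label{hoff}
C_0\max_{f\in I}\delta_f(x)\ge\begin{cases}\dist(x,LF(I))&\text{if }F(I)\ne\emptyset,\\ L&\text{if }F(I)=\emptyset.\end{cases}
\end{equation}
Indeed, if $x$ is written as a convex combination of vertices of $\Omega_L$, the total weight of those outside $LF(I)$ is at most $CL^{-1}\sum_{f\in I}\delta_f(x)$. For $\rho\ge1$ we introduce the convex sets
\[
\cN_F:=\{x\in\Omega_L:\delta_f(x)<\rho\text{ for all }f\in I(F)\}.
\]
They increase with $F$, and $\cN_F$ lies within distance $C_0\rho$ of $LF$.

\begin{lemma}\label{ims}
Let $e\le0$, and let $V\ge0$ be a bounded function with $V\ge|e_*|$ on every $\cN_F$ with $e_F<e$. Then $H_L+V\ge e-C_1\rho^{-2}$ for $L\ge\rho$, where $C_1$ depends only on $\Omega$.
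\end{lemma}

\begin{proof}
Let $R=\rho/(3C_0)$. Take a smooth $\vartheta$ equal to $0$ on $(-\infty,1]$ and to $\pi/2$ on $[2,\infty)$, and put
\[
\theta_I:=\prod_{f\in I}\cos\vartheta(\delta_f/R)\prod_{f\notin I}\sin\vartheta(\delta_f/R).
\]
Then $\sum_I\theta_I^2=1$ and $h[v]\ge\sum_Ih[\theta_Iv]-C_1\rho^{-2}\|v\|^2$. If $\theta_I\not\equiv0$ in $\Omega_L$, then \eqref{hoff} shows that $F=F(I)$ is non-empty and that $\theta_I=0$ outside $\cN_F$. The function $\theta_Iv$ vanishes near all facets not containing $LF$. It thus extends by zero to a translate of $T_F$, and $h[\theta_Iv]\ge e_F\|\theta_Iv\|^2$. Either $e_F\ge e$, or $e_F+V\ge0\ge e$ on $\cN_F$.
\end{proof}

\section{The splitting of the lowest eigenvalues}\label{main}

\subsection{Notation}

Fix a total order $\prec$ on the faces in which $e_F$ is non-decreasing, and in which faces of equal energy are listed by non-decreasing dimension. The wells come first and $\bO$ comes last. By \eqref{mono}, each face precedes all faces strictly containing it.

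Let $\eps>0$ be smaller than $\kappa_F/4$ for all faces $F$ which are not wells. Its value will be chosen later, and $\rho$ is taken large depending on $\eps$. Unless stated otherwise, the constants $C,c>0$ may depend on $\Omega$ and $\eps$ but not on $L$, and $L$ is large. From now on $T_F$ and $U_F$ are translated so as to be attached to $LF$. Put $M:=|e_*|$ and
\[
W_F:=M_F\mathbf 1_{\cN_F},\qquad M_F:=\begin{cases}M/\|U_F\|^2_{L^2(\cN_F)}&\text{if $F$ is a well},\\ M&\text{otherwise.}\end{cases}
\]
For large $\rho$ we have $M\le M_F\le2M$, and Lemma~\ref{ims} gives
\[
A_F:=H_L+\sum_{F'\prec F}W_{F'}-e_*\ge(\kappa_F-\eps/2)^2
\]
whenever $F$ is not a well. Hence $G_F:=A_F^{-1}$ satisfies
\begin{equation}\label{crude}
G_F(x,y)\le C\big(1+|x-y|^{1-d}\big)e^{-(\kappa_F-\eps)|x-y|}.
\end{equation}
The letters $a,b$ denote wells, and $W:=\sum_aW_a$. The operator $H_L+W-e_*$ is the first of the $A_F$, so it is bounded below by some $2\eta>0$. The \emph{coupling} between two distinct wells is
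\begin{equation}\label{wab}
w_{ab}:=\big\langle W_aU_a,(H_L+W-e_*)^{-1}W_bU_b\big\rangle>0.
\end{equation}
Finally, $u>0$ is a ground state of $H_L$, and $c_a=u(La)/U_a(La)$.

\subsection{First estimates near the wells}

\begin{lemma}\label{rough}
One has $\lambda_k=e_*+O(L^{-2})$ for $k\le N$, and $\lambda_{N+1}\ge e_*+c$. Moreover, if $h[v]\le(e_*+o(1))\|v\|^2$, then $\|W^{1/2}v\|^2=(M+o(1))\|v\|^2$.
\end{lemma}

\begin{proof}
Take a partition $\chi_0^2+\sum_a\chi_a^2=1$ with gradients $O(1/L)$, where $\chi_a=1$ in $B(La,cL)$ and $\chi_a=0$ outside $B(La,2cL)$, with $c$ small. The functions $\chi_aU_a$ have disjoint supports, and $h[\chi_aU_a]=e_*\|\chi_aU_a\|^2+\|U_a\nabla\chi_a\|^2$. So $\lambda_N\le e_*+O(L^{-2})$. Since $W\chi_0=0$ and $e_*$ is an isolated simple eigenvalue in each $T_a$, we also have
\[
h[v]-e_*\|v\|^2\ge2\eta\|\chi_0v\|^2+c\sum_a\dist_{L^2(T_a)}(\chi_av,\RR U_a)^2-CL^{-2}\|v\|^2.
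\]
This gives the lower bounds. It also shows that a normalized $v$ as in the last assertion is $o(1)$-close in $L^2$ to a combination of the $\chi_aU_a$. It remains to note that $\langle U_a,W_aU_a\rangle=M$.
\end{proof}

Put $G:=(H_L+W-\lambda_1)^{-1}$, so that $u=GWu$. The next statement holds however small $c_a$ is compared with the other $c_b$.

\begin{lemma}\label{shape}
Uniformly on $\cN_a$, one has $u=c_a(U_a+o(1))$ and $\sum_{b\ne a}GW_bu=o(c_a)$.
\end{lemma}

\begin{proof}
Move $La$ to the origin. By the Harnack inequality, any sequence $L\to\infty$ has a subsequence along which $u/c_a$ converges locally uniformly to some $v$, with $v(0)=U_a(0)$. Let $\tilde G=(H(T_a,1)+W_a-e_*)^{-1}$. By Lemma~\ref{green}, the non-negative functions $c_a^{-1}\sum_{b\ne a}GW_bu$ converge uniformly on $\cN_a$ to $g:=v-\tilde GW_av$. As $\tilde GW_aU_a=U_a$, we have $\langle W_aU_a,g\rangle=0$, so $g=0$ on $\cN_a$. Thus $\tilde v:=\tilde GW_av\in H^1(T_a)$ coincides with $v$ on $\cN_a$ and solves $H(T_a,1)\tilde v=e_*\tilde v$. Its value at the origin shows that $\tilde v=U_a$.
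\end{proof}

\subsection{Reduction to a weighted graph}

\begin{prop}\label{reduction}
Let $\Lambda_k$ be the $k$th eigenvalue of the form $\sum_{\{a,b\}}c_ac_bw_{ab}(t_a-t_b)^2$ relative to $\sum_ac_a^2t_a^2$. Then $\lambda_k-\lambda_1\sim\Lambda_k$ for $2\le k\le N$.
\end{prop}

\begin{proof}
Consider the compact operator $K:=W^{1/2}GW^{1/2}$ in $L^2(\bigcup_a\cN_a)$, with eigenvalues $1=\mu_1\ge\mu_2\ge\dots$, and write $h_1[v]:=h[v]-\lambda_1\|v\|^2$. The variational formula for the inverse of a positive operator gives
\[
\langle Wv,GWv\rangle\ge2\langle Wv,v\rangle-h_1[v]-\langle Wv,v\rangle=\|W^{1/2}v\|^2-h_1[v].
\]
We apply this on the span of the first $k$ eigenfunctions of $H_L$. By Lemma~\ref{rough} and the min-max principle, $(M+o(1))(1-\mu_k)\le\lambda_k-\lambda_1$, and in particular $\mu_k\to1$. Conversely, let $\psi$ be in the span of the first $k$ eigenfunctions of $K$, and let $v=GW^{1/2}\psi$. Then $W^{1/2}v=K\psi$ and
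\[
h_1[v]=\langle\psi,(K-K^2)\psi\rangle\le(\mu_k^{-1}-1)\|W^{1/2}v\|^2.
\]
Lemma~\ref{rough} applies to $v$ and yields the reverse inequality. Hence
\begin{equation}\label{bs}
\lambda_k-\lambda_1\sim M(1-\mu_k).
\end{equation}

Now write $\psi=W^{1/2}u\,t$. Since $GWu=u$, the operator $1-K$ is represented in $L^2(\pi)$, $d\pi=Wu^2dx$, by the form
\[
\cE(t)=\frac12\iint(Wu)(x)\,G(x,y)\,(Wu)(y)\,\big(t(x)-t(y)\big)^2dx\,dy.
\]
Split $\cE=\cE_0+\cE_1$, where $\cE_0$ is the contribution of the sets $\cN_a\times\cN_a$. Split also $t=\bar t+g$, where $\bar t$ equals on each $\cN_a$ the $\pi$-mean $t_a$ of $t$ over $\cN_a$. By Lemma~\ref{shape} and the lower bound in \eqref{gbound}, we have $\cE_0(t)\ge c\|g\|_\pi^2$. By the second assertion of Lemma~\ref{shape}, the form $\cE_1$ has norm $o(1)$. So for any fixed $s\in(0,1)$ and large $L$,
\[
\cE(t)\ge c\|g\|_\pi^2+(1-s)\cE_1(\bar t)-s^{-1}\cE_1(g)\ge(1-s)\cE(\bar t)+\tfrac c2\|g\|^2_\pi.
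\]
By the min-max principle, $1-\mu_k$ is asymptotic to the $k$th eigenvalue of the restriction of $\cE$ to the functions $\bar t$. For these, Lemma~\ref{shape} and the positivity of $G$ give
\[
\|\bar t\|_\pi^2=(M+o(1))\sum_ac_a^2t_a^2,\qquad\cE(\bar t)=(1+o(1))\sum_{\{a,b\}}c_ac_b\,w_{ab}(\lambda_1)(t_a-t_b)^2,
\]
where $w_{ab}(\lambda)$ is defined by \eqref{wab} with $\lambda$ in place of $e_*$.

It remains to show that $w_{ab}(\lambda_1)\sim w_{ab}$. The semigroup of $H_L+W$ preserves positivity, so $w_{ab}(\lambda)$ is the Laplace transform of a non-negative function. Therefore $\phi(\lambda):=\log w_{ab}(\lambda)$ is increasing and convex for $\lambda<e_*+2\eta$. We have $\phi(e_*+\eta)\le C$, and $\phi(e_*)\ge-CL$ by \eqref{gbound}. Convexity gives $|\phi(\lambda_1)-\phi(e_*)|\le CL|\lambda_1-e_*|=O(1/L)$.
\end{proof}

\subsection{Propagation along one face}

Given $c_0\in(0,1)$ and a face $F$, a pair $x,y\in\cN_F$ is called \emph{grazing} if
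\[
\delta_f(x)+\delta_f(y)<c_0|x-y|\quad\text{for some }f\notin I(F).
\]
The points of a non-grazing pair may still be close to smaller faces. We show that the scattering by these faces only changes the constant in the asymptotics of $G_F$.

\begin{prop}\label{far}
For each $c_0$ there is $\eps_0>0$ such that the following holds for $\eps\le\eps_0$. Let $F$ be binding, with $s=\dim F\ge1$. Consider a sequence of values of $L$ and of non-grazing pairs $x,y\in\cN_F$ with $|x-y|\to\infty$. Assume that $(y-x)/|y-x|$ converges, and that all $\delta_f(x)$ and $\delta_f(y)$ converge in $[0,+\infty]$. Then
\[
|x-y|^{(s-1)/2}\,e^{\kappa_F|x-y|}\,G_F(x,y)
\]
has a finite and strictly positive limit.
\end{prop}

\begin{proof}
Write $\kappa=\kappa_F$ and $(y-x)_\parallel=\ell\omega$ with $|\omega|=1$. Since $(y-x)_\perp$ is bounded, $|x-y|=\ell+o(1)$. Put $m_0:=x+\ell\omega/2$.

\emph{Step 1: geometry.} The functions $\delta_f$ are affine and the pair is non-grazing. Hence
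\begin{equation}\label{open}
\delta_f(x+t\omega)\ge c_0t-C\qquad\text{for }0\le t\le\ell/2,\quad f\notin I(F).
\end{equation}
Take a smooth $\zeta$ equal to $0$ on $(-\infty,\rho+1]$ and to $1$ on $[\rho+2,\infty)$, and set
\[
\chi(z):=\zeta(|z-x|)\prod_{f\notin I(F)}\zeta(\delta_f(z)).
\]
A face $F'\prec F$ does not contain $F$, so it lies in a facet $f\notin I(F)$. Thus $W_{F'}=0$ near $\supp\chi$, and there $A_F$ coincides with $H(T_F,1)-e_*$.

Let $z\in\supp\nabla\chi$. By \eqref{open}, we have $|z-x-t\omega|\ge c_0t-C$ for $0\le t\le\ell/2$. Considering separately $t\le|z-x|/2$ and $t\ge|z-x|/2$, we get
\[
\dist(z,[x,m_0])\ge\tfrac12c_0|z-x|-C.
\]
Consequently there is $r\in(0,c_0/8)$, \emph{depending only on $c_0$}, such that for large $\ell$
\begin{align}
\omega\cdot(z-x)&\le(1-r)|z-x|+C&&\text{if }|z-x|\le\ell/4,\label{near}\\
|z-x|+|z-m_0|&\ge(\tfrac12+4r)\ell&&\text{if }|z-x|\ge\ell/4.\label{away}
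\end{align}
We choose $\eps_0$ so that $(\kappa-3\eps_0)(1+r^2)>\kappa$ for all the faces considered. This implies $\eps_0<r\kappa$.

\emph{Step 2: reduction to the cone.} Let $g:=G_F(\cdot,x)$, and let $\Gamma$ be as in Lemma~\ref{cone}. By \eqref{open}, $\chi=1$ in $B(m_0,2r\ell)$, so \eqref{repr} gives $g(m)=[g,\Gamma(\cdot,m)]_\chi$ in this ball. Let $g_0(m)$ be the part of this integral taken over $B(x,\ell/4)$. It is a solution in $T_F$ outside $\overline{B(x,\ell/4)}$. The kernel $\Gamma$ also satisfies \eqref{crude}. Summing over unit cubes and using \eqref{away}, we obtain
\begin{align*}
|g_0(m)|&\le Ce^{-(\kappa-2\eps)|m-x|}&&\text{for }|m-x|\ge\ell/3,\\
|g(m)-g_0(m)|&\le Ce^{-(\kappa-2\eps)(1/2+2r)\ell}&&\text{for }|m-m_0|<2r\ell.
\end{align*}
Define $\chi',g',g_0'$ in the same way, with $(y,-\omega)$ in place of $(x,\omega)$.

Put $\theta(z):=\zeta(\omega\cdot(z-m_0))$. By \eqref{repr}, $G_F(x,y)=[g,g']_\theta$. We compare this with $[g_0,g_0']_\theta$, computed in $T_F$. On the part of the slab $\supp\nabla\theta$ outside $B(m_0,r\ell)$, one has $|z-x|+|z-y|\ge(1+r^2)\ell$, and we estimate the two integrals separately. Inside this ball we use the bounds for $g-g_0$ and $g'-g_0'$, which give an error $O(\ell^de^{-(\kappa-2\eps)(1+r)\ell})$. Altogether,
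\[
G_F(x,y)=[g_0,g_0']_\theta+O\big(e^{-(\kappa-3\eps)(1+r^2)\ell}\big),
\]
and the remainder is exponentially smaller than $e^{-\kappa\ell}$. For $|z-x|<\ell/3$, formula \eqref{repr} gives $[\Gamma(\cdot,z),g_0']_\theta=[g_0',\Gamma(\cdot,z)]_{1-\theta}=g_0'(z)$. By Fubini's theorem,
\begin{equation}\label{glue}
[g_0,g_0']_\theta=\int_{\Omega_L\cap B(x,\ell/4)}\nabla\chi\cdot(g\nabla g_0'-g_0'\nabla g)\,dz.
\end{equation}

\emph{Step 3: the limit.} Since all $\delta_f(x)$ converge, so do the domain $\Omega_L-x$, the translated potentials and $\chi(x+\cdot)$. By Lemma~\ref{green}, so does $g(x+\cdot)$. Denote the limits of the last two functions by $\chi_\infty,g_\infty$, and use similar notation at $y$. The vectors $\omega,x_\perp,y_\perp$ converge as well. Put
\[
\varphi(z):=\lim e^{\kappa\omega\cdot z}U_F(x_\perp+z_\perp),\qquad\varphi'(z):=\lim e^{-\kappa\omega\cdot z}U_F(y_\perp+z_\perp).
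\]
By Lemma~\ref{cone}, the function $\ell^{(s-1)/2}e^{\kappa\ell}\,\Gamma(x+z,y+z')$ tends to $C_F\varphi(z)\varphi'(z')$, and it is bounded by $Ce^{\kappa\omega\cdot z-\kappa\omega\cdot z'}$ for $|z|,|z'|\le\ell/3$. By \eqref{crude} and \eqref{near},
\begin{equation}\label{dom}
g(x+z)\,e^{\kappa\omega\cdot z}\le Ce^{-(r\kappa-\eps)|z|}\quad\text{for }x+z\in\supp\nabla\chi,\ |z|\le\ell/4,
\end{equation}
and likewise at $y$. We may therefore pass to the limit, first in the integral defining $g_0'$ and then in \eqref{glue}. The result is
\[
\ell^{(s-1)/2}e^{\kappa\ell}G_F(x,y)\to C_F\,\alpha\alpha',\qquad\alpha:=[g_\infty,\varphi]_{\chi_\infty},\quad\alpha':=[g'_\infty,\varphi']_{\chi'_\infty}.
\]

\emph{Step 4: positivity.} For a large fixed $t$, the pair $x+t\omega$, $y-t\omega$ satisfies the same assumptions, and the constants above do not depend on $t$. By \eqref{open}, the support of $\nabla\chi$ for this pair consists of a spherical shell around $x+t\omega$ and of points at distance at least $c_0t-C$ from $x+t\omega$. The function $\varphi$ is a solution in the ball bounded by the shell. By \eqref{repr}, the shell contributes to $\alpha$ exactly $\varphi(0)=\lim U_F(x_\perp)>0$, which is independent of $t$. By \eqref{dom}, the other points contribute $O(e^{-ct})$. The same holds for $\alpha'$, so the limit for the shifted pair is positive if $t$ is large. By the Harnack inequality, it is then positive for the original pair.
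\end{proof}

Let $S_L(x,y):=LS(x/L,y/L)$ and $\bar\kappa:=\kappa_{\bO}=\max_F\kappa_F$. If $x,y\in\Omega_L$ are within distance $t$ of $LF$, then passing through the nearest points of $LF$ gives
\begin{equation}\label{seg}
S_L(x,y)\le\kappa_F|x-y|+4\bar\kappa t,
\end{equation}
and the first term may be omitted if $F$ is a vertex. The next lemma says that a grazing segment can always be shortened. This is why the rough bound \eqref{crude} will suffice for such segments.

\begin{lemma}\label{graze}
Assume \eqref{B}. There are $c_0,c_1>0$, depending only on $\Omega$, such that for large $L$ every grazing pair $x,y\in\cN_F$ satisfies
\[
S_L(x,y)\le(\kappa_F-c_1)|x-y|+C.
\]
\end{lemma}

\begin{proof}
Let $f$ be a facet as in the definition of grazing, and apply \eqref{hoff} to $I(F)\cup\{f\}$. If $c_0C_0\diam\Omega<1$ and $L>C_0\rho$, then $F':=F\cap f$ is non-empty, and $x,y$ are within distance $C_0(\rho+c_0|x-y|)$ of $LF'$. In particular $\dim F\ge1$, so $\kappa_F>0$. Either $F'$ is a vertex, or $\kappa_{F'}<\kappa_F$ by \eqref{B}. In both cases \eqref{seg} for $F'$ gives the claim, provided $c_0$ is small enough.
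\end{proof}

\subsection{Expansion over broken lines}

Let $F\ne\bO$ be a face which is not a well, and let $F^+$ be the next face in the order $\prec$. Applying the resolvent identity twice gives
\begin{equation}\label{rec}
G_F=G_{F^+}+G_{F^+}W_FG_{F^+}+G_{F^+}W_FG_FW_FG_{F^+}.
\end{equation}
We start from the first $G_F$ and expand repeatedly the factors $G_{F^+}$, leaving the middle factors $G_F$ as they are. The process stops at $G_{\bO}$. This is the elimination scheme familiar from shortest path algorithms~\cite{Fl}.

To record the terms, define finite sets of sequences of faces by $\cR_{\bO}:=\{(\bO)\}$ and
\[
\cR_F:=\cR_{F^+}\cup\big\{(\sigma,F,\sigma'),\ (\sigma,F,F,F,\sigma'):\sigma,\sigma'\in\cR_{F^+}\big\}.
\]
The elements of the largest of these sets are called \emph{routes}, and are written as $\sigma=(F_1,B_1,F_2,\dots,B_{m-1},F_m)$. Fix two wells $a\ne b$ and put $B_0=a$, $B_m=b$. Then $B_{j-1},B_j\subset F_j$ for all $j$. With $D_\sigma:=\cN_{B_0}\times\dots\times\cN_{B_m}$, we obtain the exact formula
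\begin{equation}\label{exp}
w_{ab}=\sum_\sigma\int_{D_\sigma}\cI_\sigma(x)\,dx,\qquad\cI_\sigma(x):=U_a(x_0)U_b(x_m)\prod_{j=0}^mM_{B_j}\prod_{j=1}^mG_{F_j}(x_{j-1},x_j).
\end{equation}
We call $v_j:=x_j-x_{j-1}$ a \emph{link of type $F_j$}, and introduce the \emph{excess}
\[
X(x):=\sum_{j=1}^m\kappa_{F_j}|v_j|-LS(a,b).
\]
By \eqref{seg} and the triangle inequality for $S_L$, we have $X\ge-C$ on $D_\sigma$.

\begin{lemma}\label{geod}
For some route there are points $z_j\in B_j$ such that
\[
\sum_j\kappa_{F_j}|z_j-z_{j-1}|=S(a,b).
\]
\end{lemma}

\begin{proof}
Every such sum is at least $S(a,b)$, and the minimum over all routes and points is attained. So it suffices to prove the following claim. Let $\gamma$ be a path which, except at its initial and final times, avoids all faces preceding $F$ other than wells. Then its endpoints can be joined by a broken line following a route of $\cR_F$, with sum at most $\int\kappa(\gamma)|\gamma'|$.

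For $F=\bO$ take the straight segment. Suppose that the claim holds for $F^+$. If $\gamma$ misses $F$, there is nothing to prove. Otherwise, cut $\gamma$ at its first and last visits to $F$. The two outer pieces are covered by the claim for $F^+$. On the middle piece, $\kappa(\gamma)|\gamma'|\ge\kappa_F|\gamma'|$ almost everywhere, so we may replace it by a segment in $F$.
\end{proof}

\begin{prop}\label{rate}
Let $\tau>0$. If $\eps$ is small enough, then $|L^{-1}\log w_{ab}+S(a,b)|\le\tau$ for large $L$. Condition \eqref{B} is not needed.
\end{prop}

\begin{proof}
The upper bound for $w_{ab}$ follows from \eqref{exp}, \eqref{crude} and $X\ge-C$. For the lower bound, keep only the route of Lemma~\ref{geod} and the points with $|x_j-Lz_j|<1$. If $z_{j-1}=z_j$, the $j$th Green function is bounded below by \eqref{gbound}. Otherwise, let $F$ be a maximal face containing $F_j$ with $e_F=e_{F_j}$. It is binding, and $G_{F_j}\ge G_F$ pointwise by \eqref{rec}.

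Fix a point $z$ in the relative interior of $F$ and a small $t>0$. Translate $x_i$ by $tL(z-z_i)$, $i=j-1,j$. The new pair lies in $\cN_F$ and is non-grazing for some $c_0=c_0(t)$. If $\eps\le\eps_0(c_0)$, Proposition~\ref{far}, applied along subsequences, shows that the value of $G_F$ at this pair is at least $e^{-\kappa_F|z_j-z_{j-1}|L}$ for large $L$. By the Harnack inequality, the translation changes $G_F$ by a factor at most $e^{C'tL}$. Here $C'$ is independent of $\eps$, because $M_{F'}\le2M$ for all $F'$. It remains to choose $t$, and then $\eps$, small.
\end{proof}

\subsection{Asymptotics of the coupling}

For $L>0$ and $t\ge1$ define
\begin{equation}\label{vol}
\Pi(x):=\prod_{j:\,\dim F_j\ge1}(1+|v_j|)^{-(\dim F_j-1)/2},\qquad\cV(L,t):=\sum_\sigma\int_{D_\sigma\cap\{X\le t\}}\Pi(x)\,dx.
\end{equation}
These quantities involve only the polytope, the width $\rho$ and the numbers $\kappa_F$. By Lemma~\ref{geod}, $\cV(L,1)>0$. So Proposition~\ref{clr} gives
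\begin{equation}\label{pq}
\cV(L,1)\sim c\,\mu(L),\qquad\mu(L):=L^p(\log L)^q,
\end{equation}
for some $c>0$, $p\in\mathbb{Q}$ and integer $q\ge0$.

\begin{lemma}\label{tail}
For large $L$ and all $t\ge1$, one has $\cV(L,t)\le Ct^C\mu(L)$.
\end{lemma}

\begin{proof}
The map $x\mapsto x/t$ sends $D_\sigma\cap\{X\le t\}$ into the set $D_\sigma\cap\{X\le1\}$ corresponding to $L/t$, and it does not decrease $\Pi$. Hence $\cV(L,t)\le t^C\cV(L/t,1)$. If $L/t\ge2$, the last factor is at most $C\mu(L/t)\le Ct^{|p|}\mu(L)$. If $L/t\le2$, it is bounded, while $(2t)^{|p|}\mu(L)\ge1$.
\end{proof}

\begin{prop}\label{coupling}
Assume \eqref{B}. Let $c_0,c_1$ be as in Lemma~\ref{graze}, and fix $\eps\le\min(\eps_0(c_0),c_1/4)$. Then there is $C_{ab}>0$ such that
\[
w_{ab}\sim C_{ab}\,\mu(L)\,e^{-LS(a,b)}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: an upper bound.} Any sequence of pairs has a subsequence satisfying the convergence assumptions of Proposition~\ref{far}. Hence, for all non-grazing pairs with $|x-y|\ge1$ and $\dim F\ge1$,
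\[
G_F(x,y)\le C|x-y|^{-(\dim F-1)/2}e^{-\kappa_F|x-y|}.
\]
For grazing pairs, \eqref{crude} gives the same bound with an extra factor $e^{2\eps|x-y|}$. Links whose type is a vertex are bounded. By Lemma~\ref{graze}, \eqref{seg} and the triangle inequality,
\begin{equation}\label{short}
c_1\sum_{\text{grazing links}}|v_j|\le X+C.
\end{equation}
The product of the extra factors is thus at most $Ce^{X/2}$, and
\begin{equation}\label{maj}
e^{LS(a,b)}\cI_\sigma\le Ce^{-X/2}\,\Pi\,\prod_j\big(1+|v_j|^{1-d}\big).
\end{equation}

\emph{Step 2: averaging.} To remove the singularities, for $x\in D_\sigma$ set
\begin{gather*}
Q(x):=\{y\in D_\sigma:|y_j-x_j|<1\text{ for all }j\},\\
\Theta_L(x):=\frac{e^{LS(a,b)}}{\Pi(x)}\int_{Q(x)}\frac{\cI_\sigma(y)}{|Q(y)|}\,dy.
\end{gather*}
Each $\cN_B$ is convex and contains a ball of fixed radius at bounded distance from any of its points. Hence $c\le|Q(x)|\le C$. By Fubini's theorem and \eqref{maj},
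\begin{equation}\label{av}
e^{LS(a,b)}w_{ab}=\sum_\sigma\int_{D_\sigma}\Theta_L\Pi\,dx,\qquad0\le\Theta_L\le Ce^{-X/2}.
\end{equation}

\emph{Step 3: compactification.} Fix $\sigma$ and $t\ge1$. On $D_\sigma\cap\{X\le t\}$ consider the map
\[
\Psi_L(x):=\bigg(X(x),\ \Big(\frac{v_j}{1+|v_j|}\Big)_j,\ \Big(\frac{\delta_f(x_j)}{1+\delta_f(x_j)}\Big)_{f,j}\bigg).
\]
It is semialgebraic in $(L,x)$ and takes values in a fixed compact cube $Z$. We claim that \emph{if $L\to\infty$ and $\Psi_L(x)$ converges along a sequence, then $\Theta_L(x)$ has a positive limit}.

Write $y=x+z$ in the definition of $\Theta_L$. For almost every $z$, the quantities $\mathbf 1_{Q(x)}(y)$, $|Q(y)|$, $X(y)$ and $\Pi(y)/\Pi(x)$ converge, and so do the vectors $y_0-La$ and $y_m-Lb$. Each link of $y$ either converges to a non-zero vector, or tends to infinity with a limiting direction. In the first case its Green function has a positive limit, by Lemma~\ref{green}. In the second case the link is eventually non-grazing, by \eqref{short}, and Proposition~\ref{far} applies. Thus $e^{LS(a,b)}\cI_\sigma(y)/\Pi(x)$ has a positive limit for almost every $z$ in the limit of $Q(x)-x$, which has positive measure. By \eqref{maj} these functions of $z$ are uniformly integrable, and the claim follows.

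Let $Z_\infty\subset Z$ be the compact set of all such limits of $\Psi_L(x)$. Interlacing two sequences shows that the limit of $\Theta_L(x)$ depends only on the point of $Z_\infty$. A diagonal argument shows that the resulting function $\Theta$ on $Z_\infty$ is continuous. We extend it to a positive continuous function on $Z$. By compactness, $\Theta_L-\Theta\circ\Psi_L\to0$ uniformly on $D_\sigma\cap\{X\le t\}$.

\emph{Step 4: integration.} Let $P$ be a polynomial which is non-negative on $Z$. The integral of $P(\Psi_L)\Pi$ over $D_\sigma\cap\{X\le t\}$ is covered by Proposition~\ref{clr}, and by Lemma~\ref{tail} it is at most $Ct^C\mu(L)\max_ZP$. Its quotient by $\mu(L)$ therefore has a finite limit. By the Weierstrass approximation theorem, the same holds with $\Theta$ in place of $P$. Hence the limit
\[
C(t):=\lim_{L\to\infty}\frac1{\mu(L)}\sum_\sigma\int_{D_\sigma\cap\{X\le t\}}\Theta_L\Pi\,dx
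\]
exists. It is non-decreasing in $t$, and $C(1)>0$ by \eqref{pq}. By \eqref{av} and Lemma~\ref{tail}, the contribution of $\{X>t\}$, divided by $\mu(L)$, is at most $C\sum_{i\ge0}e^{-(t+i)/2}(t+i+1)^C$. This tends to $0$ as $t\to\infty$, uniformly in $L$. The proposition follows with $C_{ab}=\lim_{t\to\infty}C(t)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
Combine Propositions~\ref{reduction} and~\ref{coupling} with \eqref{scale}. All terms of the form are non-negative, so replacing the weights by equivalent ones changes each eigenvalue by a factor $1+o(1)$. One has $p_{ab}=p+2$ and $q_{ab}=q$, with $p,q$ from \eqref{pq}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
The ground state is invariant under the isometries of $\Omega$, so all $c_a$ are equal. Thus $\Lambda_k$ is the $k$th eigenvalue of $\sum w_{ab}(t_a-t_b)^2$ in the Euclidean space $\RR^N$.

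Under \eqref{B}, each $w_{ab}$ is asymptotic to a multiple of a function $L^p(\log L)^qe^{-sL}$, and such functions are totally ordered by their growth. Among those which occur, let $\varkappa$ be the largest for which the graph of the pairs with $\lim w_{ab}/\varkappa>0$ has fewer than $k$ components. Its exponential rate is $S_k$, and the graph of the pairs with $w_{ab}/\varkappa\to\infty$ has at least $k$ components. Let $Y$ be the space of vectors which are constant on these last components. By the min-max principle, $\Lambda_k/\varkappa$ converges to the $k$th eigenvalue of the form
\[
\sum\lim(w_{ab}/\varkappa)\,(t_a-t_b)^2,\qquad t\in Y,
\]
where the sum is over the pairs with a finite limit. The kernel of this form has dimension less than $k$, so the eigenvalue is positive. Proposition~\ref{reduction} and \eqref{scale} now give (ii).

For the weights $e^{-LS(a,b)}$, the same argument shows that the $k$th eigenvalue is of order $e^{-LS_k}$. The eigenvalues are monotone in the weights. By Propositions~\ref{rate} and~\ref{reduction}, for each $\tau>0$ we get $|L^{-1}\log(\lambda_k-\lambda_1)+S_k|\le2\tau$ for large $L$. This proves (i).
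\end{proof}

\section{Conclusion}\label{concl}

We end with some comments on the results and their limits.

\begin{remark}
By Lemma~\ref{geod}, the rate $S(a,b)$ is found by solving finitely many finite-dimensional convex minimization problems. In dimension three, the only quantity in these problems and in \eqref{vol} which is not explicit is the number $e_*$.
\end{remark}

\begin{remark}
For a regular polygon with angle $2\alpha$ and side $2\ell$, the factor multiplying $\gamma_k$ in Proposition~\ref{examples}(a) is $2\beta^2\cos^2\alpha\,(\sin\alpha)^{-4}e^{-2\beta\ell\cot\alpha}$. This is the coupling computed in~\cite{HP}. For the cube $(-\ell,\ell)^d$ one finds $E_2-E_1\sim8\beta^2e^{-2\beta\ell}$, in agreement with separation of variables.
\end{remark}

\begin{remark}
The constants $C_{ab}$ contain the amplitudes $\alpha,\alpha'$ from the proof of Proposition~\ref{far}, and we have no closed formula for them in general. The compactness argument gives no rate of convergence. We do not know whether $q_k>0$ actually occurs.
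\end{remark}

\begin{remark}
If $d\ge4$ and \eqref{B} fails, we obtain only the exponential rate. A minimal path may then run along a face whose transversal cone has no isolated ground state, and one expects the prefactor to depend on the threshold behavior of that cone. Reentrant edges of non-convex polyhedra, which are not treated here, raise the same difficulty.
\end{remark}

\appendix

\section{Regular polytopes and two octahedra}\label{app}

Here we prove Proposition~\ref{examples}, starting with two general identities. For $\xi\in\vec F^\perp$ and $v\in H^1(\Sigma_F)$, integration by parts gives, with $\nu$ the inner normal,
\begin{equation}\label{xi}
\int_{\Sigma_F}\big(|\nabla v|^2+|\xi|^2v^2\big)-\int_{\partial\Sigma_F}v^2=\int_{\Sigma_F}|\nabla v+\xi v|^2+\int_{\partial\Sigma_F}(\xi\cdot\nu-1)v^2.
\end{equation}
So $e_F\ge-|\xi|^2$ if $\xi\cdot\nu_f\ge1$ for all $f\in I(F)$. If all these products equal $1$ and $e^{-\xi\cdot x}\in L^2(\Sigma_F)$, then this function is the ground state and $e_F=-|\xi|^2$, cf.~\cite{LP}.

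Next, let $\chi_a$ be a cut-off equal to $1$ on $\cN_a$ which vanishes on the other $\cN_b$ and near the facets not containing $La$. Let $r_a$ be the functional $[U_a,\cdot\,]_{\chi_a}$, and let $G_*=(H_L+W-e_*)^{-1}$. Then $G_*W_aU_a=\chi_aU_a-G_*r_a$. Using this for $a$ and for $b$, we get
\begin{equation}\label{flux}
w_{ab}=-[U_a,\chi_bU_b]_{\chi_a}+O(\|r_a\|\,\|r_b\|),
\end{equation}
where the norms are taken in the dual of $H^1(\Omega_L)$.

\begin{proof}[Proof of \textup{(a)}]
Center $\Omega$ at the origin, and let $z_F$ be the center of $F$. The vector $\xi_F:=-z_F/r$ is a positive multiple of $\sum_{f\in I(F)}\nu_f$ and satisfies $\xi_F\cdot\nu_f=1$ for $f\in I(F)$. Hence $e_F=-|z_F|^2/r^2$, and the wells are all the vertices. We have $U_a=Z_a^{-1/2}e^{-\Phi_a}$, where
\[
\Phi_a(x):=\frac{L|a|^2-a\cdot x}{r},\qquad Z_F:=\int_{\Sigma_F}e^{-2\xi_F\cdot x}dx.
\]
Put $s:=2R_1^2/r$. For $b\ne a$ one has $\Phi_a(Lb)=L|a-b|^2/(2r)\ge sL$, with equality exactly when $a,b$ are adjacent. So $\Phi_a\ge sL$ on the facets not containing $La$. We may take for $\chi_a$ a function of $\Phi_a$ decreasing from $1$ to $0$ on $[3sL/4,3sL/4+1]$. The remainder in \eqref{flux} is then $O(L^de^{-3sL/2})$.

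If $a,b$ are not adjacent, the affine function $\Phi_a+\Phi_b$ exceeds $(s+c)L$ at all vertices, so $w_{ab}=o(e^{-sL})$. If $E=[a,b]$ is an edge, then
\[
U_a\nabla U_b-U_b\nabla U_a=\frac{b-a}{rZ_a}\,e^{-sL-2\xi_E\cdot x_\perp}.
\]
This is concentrated near $LE$, where $\chi_b=1$ on $\supp\nabla\chi_a$. Integrating first along $E$ gives $w_{ab}\sim(2R_1/r)(Z_E/Z_a)e^{-sL}$.

For a face $F$ of dimension $i$, the cone $\Sigma_F$ is tiled by simplicial cones, one for each of the $n_i$ flags $F=F_i\subset\dots\subset F_d$. If $z_j$ is the center of $F_j$, this cone is spanned by the vectors $z_j-z_i$, $j>i$. The differences $z_j-z_{j-1}$ are mutually orthogonal, and $\xi_F\cdot(z_j-z_i)=(R_j^2-R_i^2)/r$. Hence
\[
Z_F=n_i\prod_{j>i}\frac{r|z_j-z_{j-1}|}{2(R_j^2-R_i^2)},\qquad\frac{Z_E}{Z_a}=\frac{2R_1}{nr}\prod_{j=2}^d\frac{R_j^2}{R_j^2-R_1^2},
\]
as $n_0=nn_1$. It remains to apply Proposition~\ref{reduction}.
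\end{proof}

In (b) and (c), let $a=(0,0,1)$, $b=-a$ and $k:=\sqrt{-e_a}$. Every face other than $a,b$ contains a vertex of the equator $\{x_3=0\}$. By \eqref{xi} with $\xi=\sqrt2(\pm1,\pm1,0)$ and by \eqref{mono}, all these faces have $e_F\ge-4$. So the wells are exactly $a,b$ as soon as $k>2$.

\begin{proof}[Proof of \textup{(b)}]
Here $k=\sqrt5$ and $U_a=Ce^{-k(L-x_3)}$. Take for $\chi_a,\chi_b$ functions of $x_3$ with disjoint supports, which vary only for $|x_3|\le2$. Then \eqref{flux} gives $\lambda_2-\lambda_1\sim2w_{ab}=O(L^2e^{-2kL})$.

The lowest eigenvalue of $H_L$ on functions odd in $x_3$ is at least $e_*$, since the upper half of such a function extends by zero to $T_a$. This eigenvalue tends to $e_*$, so it is $\lambda_2$ by Lemma~\ref{rough}. For $v=e^{k|x_3|}$, integration by parts gives $h[v]=e_*\|v\|^2-2kL^2$, while $\|v\|^2\le Ce^{2kL}$. Hence $\lambda_2-\lambda_1\ge cL^2e^{-2kL}$. The two bounds determine the exponents in Theorem~\ref{thm1}(ii).
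\end{proof}

\begin{proof}[Proof of \textup{(c)}]
We call \emph{wide} the four facets parallel to the $x_1$ axis. The test function $e^{3x_3}$ in $T_a$ has Rayleigh quotient at most $9-18$, as one sees by keeping only the wide facets in the boundary term. So $k\ge3$. Applying \eqref{xi} to $U_a$ with $\xi=(0,0,-\sqrt{37})$ gives $k^2<37$. Therefore
\[
s:=\tfrac16\sqrt{37(k^2-1)}<k.
\]
For a vector $v=(v^1,v^2,v^3)$ parallel to a face $F$, we have
\begin{align*}
\kappa_F|v|&=\sqrt{(k^2-1)(v^1)^2+s^2(v^3)^2}&&\text{if $F$ is a wide facet},\\
\kappa_F|v|&\ge s|v^3|+c|v|&&\text{otherwise.}
\end{align*}
Indeed, $\kappa_{\bO}=k>s$, while on the remaining faces of positive dimension $|v^3|\le|v|/\sqrt2$ and $\kappa_F\ge\sqrt{k^2-4}>k/\sqrt2$. It follows that $S(a,b)=2s$, the minimal paths being formed by medians of wide facets.

We now estimate $\cV(L,1)$. One has $X=\sum_j(\kappa_{F_j}|v_j|+sv_j^3)+O(1)$, and each term is bounded below. So on $\{X\le1\}$ each term is bounded. Hence the links which are not of wide type are bounded, and those of wide type satisfy $v^3\le C$ and $(v^1)^2\le C(1+|v^3|)$.

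We claim that every $x_j$ is at bounded distance from $La$, $Lb$ or the equator. Otherwise, pass to a sequence along which these three distances tend to infinity for some $x_j$, the route is fixed, and each link is bounded or tends to infinity. We have $(x_j^1)^2\le C(L-|x_j^3|)$, so $x_j$ stays at bounded distance from at most one facet $Lf$. The nearest unbounded links before and after $x_j$ must then both be of type $f$. By the construction of routes, between two links of type $f$ there is some $B_i\prec f$. This face lies in a facet other than $f$, whereas $x_i-x_j$ is bounded. This contradiction proves the claim.

Thus there are exactly two long links, of lengths comparable to $L$, and $\Pi$ is of order $L^{-1}$. The points between them form a bounded cluster. It lies at bounded distance from an equatorial edge parallel to the $x_1$ axis, and within $O(\sqrt L)$ of its midpoint. So $\cV(L,1)\le CL^{-1/2}$. The reverse bound follows by translating the middle points of the configuration of Lemma~\ref{geod} along this edge by at most $c\sqrt L$. Hence $p=-1/2$ and $q=0$ in \eqref{pq}, and Theorem~\ref{thm2} gives the result.
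\end{proof}

\end{document}
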